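\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\Iim}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\DF}{DF}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\Lev}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The Diederich--Forn\ae ss index and Stein neighborhood bases}
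\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the Diederich--Forn\ae ss index of a smooth bounded pseudoconvex domain in $\C^2$ must be to force a Stein neighborhood basis for its closure. We prove that:
\begin{enumerate}[i)]
\item in $\C^2$, every index greater than $2/3$ suffices; and
\item in $\C^n$, $n\ge2$, there are domains with index arbitrarily close to $n/(n+1)$, or larger, whose closures have no Stein neighborhood basis.
\end{enumerate}
We also obtain the optimal upper and lower bounds for the Steinness index of a domain in $\C^2$ in terms of its Diederich--Forn\ae ss index.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we compare the approximation of a smooth bounded pseudoconvex domain $\Om\subset\C^n$ from the inside with its approximation from the outside. Approximation from the inside is always possible. Diederich and Forn\ae ss \cite{DF77a} found a defining function $\rho$ and an exponent $0<\eta<1$ for which $-(-\rho)^\eta$ is strictly plurisubharmonic on $\Om$. The supremum of these exponents, over all $\rho$, is the \emph{Diederich--Forn\ae ss index} $\DF(\Om)$. Approximation from the outside can fail: the closures of sufficiently wound worm domains have no Stein neighborhood basis \cite{DF77b}.

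Criteria for the existence of such a basis were given by Bedford and Forn\ae ss \cite{BF78} and by \c{S}ahuto\u{g}lu \cite{Sah12}. Forn\ae ss and Herbig \cite{FH07} showed that a defining function which is plurisubharmonic on $b\Om$ controls both sides of the boundary. Yum \cite{Yum19} introduced the \emph{Steinness index} $S(\Om)\in[1,\infty]$, the infimum of the exponents $\gamma>1$ such that $\rho^\gamma$ is strictly plurisubharmonic outside $\bar\Om$ and near $b\Om$ for some $\rho$. If $S(\Om)<\infty$, the sets $\{\rho<\eps\}$ form a Stein neighborhood basis.

Building on Liu's work \cite{Liu19}, Yum proved that the two indices of a worm are tied together.

\begin{theorem}[Yum \cite{Yum19}]\label{thm:Yum}
Let $\Om\subset\C^2$ be a worm domain. Then $\bar\Om$ has a Stein neighborhood basis if and only if $\DF(\Om)>1/2$, and in this case
\begin{equation}\label{eqn:Yum}
\frac1{\DF(\Om)}+\frac1{S(\Om)}=2.
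\end{equation}
\end{theorem}

This leaves open whether \eqref{eqn:Yum} holds for other domains, and which values of $\DF(\Om)$ guarantee a Stein neighborhood basis in general. Our first goal is to prove the inequalities that replace \eqref{eqn:Yum} for an arbitrary domain in $\C^2$.

\begin{theorem}\label{thm:main1}
Let $\Om\subset\C^2$ be a smooth bounded pseudoconvex domain.
\begin{enumerate}[(i)]
\item If $\DF(\Om)>2/3$, then
\begin{equation}\label{eqn:main}
S(\Om)\le\frac{2\DF(\Om)-1}{3\DF(\Om)-2}.
\end{equation}
In particular, $\bar\Om$ has a Stein neighborhood basis.
\item If $S(\Om)<\infty$, then $1/\DF(\Om)+1/S(\Om)\le2$. In particular, $\DF(\Om)>1/2$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the set of weakly pseudoconvex points. Part (ii) is optimal by Theorem~\ref{thm:Yum}. Our second goal is to show that part (i) is optimal too, and that no threshold below $1$ works in all dimensions.

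\begin{theorem}\label{thm:main2}
Let $n\ge2$ and $\eta<n/(n+1)$. There is a smooth bounded pseudoconvex domain $\Om\subset\C^n$ such that $\DF(\Om)>\eta$ and $\bar\Om$ has no Stein neighborhood basis. Its Levi form has at most one zero eigenvalue at each boundary point.
\end{theorem}

The construction, combined with Theorem~\ref{thm:main1}, also gives the following.

\begin{corollary}\label{cor:sharp}
For each $2/3<\eta<1$, there are smooth bounded pseudoconvex domains in $\C^2$ for which $(\DF,S)$ is arbitrarily close to $\big(\eta,\frac{2\eta-1}{3\eta-2}\big)$. Thus \eqref{eqn:main} is sharp, and \eqref{eqn:Yum} fails in general even when $S(\Om)<\infty$.
\end{corollary}

\begin{remark}
For $n\ge3$ we prove only that the threshold is at least $n/(n+1)$. We do not know whether $\DF(\Om)>n/(n+1)$ suffices.
\end{remark}

Both indices can be read from positive supersolutions of a family of degenerate elliptic operators $P_s$ on $b\Om$. In $\C^2$ the adjoint of $P_s$ is $P_{1-s}$, while commutation with a vector field $T$ transverse to the complex tangent space turns $P_s$ into $P_{s+1}$. The proof of Theorem~\ref{thm:main1} combines these two facts. The commutation is that of the vector field method of Boas and Straube \cite{BS93}, and we take from Khanh and Raich \cite{KR24} the device of regularizing with a multiple of $T^2$ alone. Stokes' theorem was used to bound the Diederich--Forn\ae ss index by Adachi and Brinkschulte \cite{AB15} and by Fu and Shaw \cite{FS16}.

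Our examples are cut from flat bundles, a familiar source of Levi degenerate hypersurfaces \cite{DO85}, and are capped in the manner of the worms in \cite{DF77b,DM21,CD24}. Their distinguishing feature is the holonomy, which consists of many contractions. A path in a leaf can contract the transverse direction in many ways, but can expand it in few ways while staying in a bounded region.

The paper is organized as follows. Section~\ref{sec:prelims} introduces the operators $P_s$, and Section~\ref{sec:derivatives} contains the basic inequality and the commutator formulas. We prove Theorem~\ref{thm:main1} in Section~\ref{sec:proof1}, and Theorem~\ref{thm:main2} and Corollary~\ref{cor:sharp} in Section~\ref{sec:proof2}. The final section shows how to remove the regularization.

\section{Preliminaries}\label{sec:prelims}

\subsection{The D'Angelo form and the two indices}

Let $\Om\subset\C^n$ be a smooth bounded pseudoconvex domain with defining function $\rho$. Write $\Lev_\rho(Z,Z')=\sum\rho_{j\bar k}Z_j\bar Z'_k$. A \emph{null vector} is a nonzero $(1,0)$ vector $Z$ at a point of $b\Om$ with $Z\rho=0$ and $\Lev_\rho(Z,Z)=0$. Choose a smooth $(1,0)$ vector field $W$ near $b\Om$ with $W\rho=1$, and set
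\[
\om_\rho=\sum_j\om_j\,dz_j=\Lev_\rho(\,\cdot\,,W),\qquad
\kappa_\rho(Z)=\sum_{j,k}\frac{\p\om_j}{\p\bar z_k}Z_j\bar Z_k .
\]
On null vectors, $\om_\rho$ is the D'Angelo $(1,0)$-form and $\kappa_\rho$ is the form $-\bar\p_b\om_\rho$ of \cite{AY21}. By \cite[\S\S2--3]{AY21}, for a null vector $Z$ the numbers $\om_\rho(Z)$ and $\kappa_\rho(Z)$ do not depend on $W$, the second is real, and
\begin{equation}\label{eqn:change}
\om_{e^\psi\rho}(Z)=\om_\rho(Z)+Z\psi,\qquad
\kappa_{e^\psi\rho}(Z)=\kappa_\rho(Z)+\Lev_\psi(Z,Z).
\end{equation}
These statements are local. Define
\begin{align*}
\nu_-(\Om)&=\sup\{\nu>0:\ \kappa_\rho<-\nu|\om_\rho|^2\text{ on null vectors, for some }\rho\},\\
\nu_+(\Om)&=\sup\{\nu>0:\ \kappa_\rho>\nu|\om_\rho|^2\text{ on null vectors, for some }\rho\}.
\end{align*}

\begin{theorem}[Liu \cite{Liu19}, Yum \cite{Yum19,Yum21}; see also {\cite[Theorem 2]{AY21}}]\label{thm:formula}
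For a smooth bounded pseudoconvex domain $\Om\subset\C^n$,
\[
\frac1{\DF(\Om)}=1+\frac1{\nu_-(\Om)},\qquad
\frac1{S(\Om)}=\max\Big\{0,\,1-\frac1{\nu_+(\Om)}\Big\}.
\]
\end{theorem}

\subsection{A family of operators on $b\Om$}

Now let $n=2$. Then $M=b\Om$ is connected. Put
\[
L=\rho_{z_2}\frac{\p}{\p z_1}-\rho_{z_1}\frac{\p}{\p z_2}=X_1+iX_2,\qquad T=i(W-\bar W).
\]
The real vector fields $X_1,X_2,T$ form a frame on $M$. Define functions on $M$ by
\[
\lambda=\Lev_\rho(L,L)\ge0,\qquad a=\om_\rho(L),\qquad \kappa=\Rre\bar La-|a|^2,
\]
and let $\Sigma=\{\lambda=0\}$. Integrals and the $L^p$ norms $\|\cdot\|_p$ are taken over $M$ with respect to $dS/|\nabla\rho|$. Since $L$ is divergence free in $\C^2$ and $L\rho=0$, we have $\int Lf=0$ for all smooth $f$.

For $s\in\R$ and real $u\in C^\infty(M)$, define
\[
P_su=\Rre\big[(\bar L+(s-1)\bar a)(L+sa)u\big].
\]
The principal part of $P_s$ is $X_1^2+X_2^2$, and
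\begin{equation}\label{eqn:P1}
P_s1=s(\kappa+s|a|^2).
\end{equation}
For real $u$ and $v$, integration by parts gives
\begin{equation}\label{eqn:adjoint}
\int v\,P_su=-\Rre\int(L+sa)u\;\overline{(L+(1-s)a)v}=\int u\,P_{1-s}v.
\end{equation}

\begin{lemma}\label{lem:dictionary}
On $\Sigma$ we have $\kappa=\kappa_\rho(L)$. Moreover, if $\psi$ is smooth and real, then on $\Sigma$
\begin{equation}\label{eqn:dictionary}
P_s(e^{s\psi})=se^{s\psi}\big(\kappa_{e^\psi\rho}(L)+s|\om_{e^\psi\rho}(L)|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The vector $\p/\p z_j-\rho_{z_j}W$ is a multiple of $L$. Hence on $\Sigma$ we have $\bar L\rho_{z_j}=\Lev_\rho(\p/\p z_j,L)=\bar a\rho_{z_j}$, and the coefficients of $L$ satisfy $\bar LL_j=\bar aL_j$ there. It follows that
\[
\bar La=\kappa_\rho(L)+|a|^2,\qquad \bar LL\psi=\Lev_\psi(L,L)+\bar aL\psi\qquad\text{on }\Sigma.
\]
With $a'=a+L\psi$, a direct computation gives $P_s(e^{s\psi})=se^{s\psi}\Rre(\bar La'-\bar aa'+s|a'|^2)$. Now use \eqref{eqn:change}.
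\end{proof}

\subsection{A Sobolev inequality on $M$}

\begin{lemma}\label{lem:Sobolev}
For real $G\in C^\infty(M)$,
\[
\|G\|_6^3\le C\big(\|G\|_2+\|LG\|_2\big)^2\big(\|G\|_2+\|TG\|_2\big).
\]
\end{lemma}

\begin{proof}
We use Gagliardo's argument with the nonlinear Loomis--Whitney inequality of Bennett, Carbery and Wright \cite{BCW05}. That inequality states that if $\pi_1,\pi_2,\pi_3$ are smooth submersions into $\R^2$, defined near a point of $\R^3$ at which the kernels of the $d\pi_j$ are linearly independent, then the point has a neighborhood $O$ such that
\[
\int_O\prod_jg_j\circ\pi_j\le C\prod_j\|g_j\|_{L^2(\R^2)}\qquad\text{for all }g_j\ge0.
\]
Let $X_3=T$, and let $\pi_j$ be a local projection along the flow of $X_j$. If $f$ is supported in $O$, then $|f|\le g_j^2\circ\pi_j$, where $g_j^2$ is the integral of $|X_jf|$ along a flow line. With a partition of unity, we obtain
\[
\|f\|_{3/2}^3\le C\prod_j\big(\|f\|_1+\|X_jf\|_1\big)
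\]
for all smooth $f$ on $M$. Take $f=G^4$ and apply the Cauchy--Schwarz inequality to each factor.
\end{proof}

\section{Controlling Derivatives with $P_t$}\label{sec:derivatives}

Fix $K\ge0$. For $t\in\R$ and $0<\delta\le1$, the operator
\[
A_t=P_t-K\lambda+\delta T^2
\]
is elliptic. Constants below never depend on $\delta$. For $p>1$ and a smooth map $U:M\to\R^k\setminus\{0\}$, let
\[
\E_p(U)=\int|U|^{p-2}\big(|U|^2+|LU|^2+\delta|TU|^2\big).
\]
Operators act on $U$ componentwise.

\begin{lemma}\label{lem:basic}
Let $p>1$ and $t\in\R$.
\begin{enumerate}[(i)]
\item There are constants $C,C'>0$ such that, for all $U$,
\[
\E_p(U)\le-C\int|U|^{p-2}\,U\cdot A_tU+C'\|U\|_p^p.
\]
\item If $K\lambda-P_{1-pt}1>0$ on $M$, then (i) holds with $C'=0$ for all small $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F(U)=|U|^p$, with partial derivatives $F_i$ and $F_{ij}$, and write $D_t=L+ta$. Euler's identity for $F$ and for $F_i$ gives
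\[
D_{pt}F(U)=\sum_iF_iD_tU_i,\qquad D_{(p-1)t}F_i(U)=\sum_jF_{ij}D_tU_j.
\]
Therefore
\[
P_{pt}F(U)=\sum_iF_iP_tU_i+\sum_{i,j}F_{ij}\,D_tU_i\,\overline{D_tU_j}.
\]
The Hessian of $F$ is at least $c|U|^{p-2}I$, where $c=p\min\{1,p-1\}$. Adding the chain rule for $T^2$, we find
\[
(P_{pt}-pK\lambda+\delta T^2)|U|^p\ge p|U|^{p-2}\,U\cdot A_tU+c|U|^{p-2}\big(|D_tU|^2+\delta|TU|^2\big).
\]
By \eqref{eqn:adjoint}, the integral of the left side is $\int|U|^p\big(P_{1-pt}1-pK\lambda+O(\delta)\big)$. The factor in parentheses is bounded. Under the hypothesis of (ii), it is below a negative constant for small $\delta$. Both claims follow, since $|LU|^2\le2|D_tU|^2+C|U|^2$.
\end{proof}

Let $\D_1$ be the set of operators $f_0+f_1X_1+f_2X_2$ with smooth coefficients independent of $\delta$. Let $\D_2$ be the set of finite sums of products of two such operators. Note that $A_t-A_{t'}\in\D_1$. The Cauchy--Schwarz inequality, after one integration by parts in the second case, gives
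\begin{equation}\label{eqn:errors}
\Big|\int|U|^{p-2}U_j\,RU_i\Big|\le
\begin{cases}
C\|U\|_p^{p/2}\,\E_p(U)^{1/2},&R\in\D_1,\\
C\,\E_p(U),&R\in\D_2.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:commutator}
For each $s\in\R$ there are $R_1,R_2,R_3\in\D_2$ such that every smooth solution of $A_su=-1$ satisfies
\[
A_{s+1}Tu=R_1u,\qquad A_{s+2}T^2u=R_2u+R_3Tu.
\]
\end{lemma}

\begin{proof}
Since $\p\rho(T)=i$ and $\p\rho(L)=0$, we have $\p\rho([T,L])=\p\bar\p\rho(T,L)=ia$. Thus $[T,L]\equiv aT$ modulo $L$ and $\bar L$. Consequently, modulo $\D_1$,
\[
T(L+ta)\equiv(L+(t+1)a)T,\qquad T(\bar L+(t-1)\bar a)\equiv(\bar L+t\bar a)T.
\]
It follows that $TA_t-A_{t+1}T\in\D_2$ and that $T\D_2\subset\D_2T+\D_2$. Apply $T$ twice to the equation.
\end{proof}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:proof1}

We first solve the regularized equation and estimate the solution.

\begin{theorem}\label{thm:apriori}
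Let $s\in\R$ and $p>1$, and suppose that
\begin{equation}\label{eqn:hyp}
P_{-s}1<0\quad\text{and}\quad P_{1-ps}1<0\qquad\text{on }\Sigma.
\end{equation}
Then there are $K\ge0$, $q>1$ and $C$ such that, for all small $\delta$, the equation $A_su=-1$ has a positive smooth solution $u=u_\delta$ with
\begin{equation}\label{eqn:apriori}
\|u\|_q+\|Tu\|_q+\delta^{1/2}\|T^2u\|_q\le C.
\end{equation}
\end{theorem}

\begin{proof}
As $q\to1$, we have $1-q(s+1)\to-s$. We may therefore choose $1<q<\min\{p,2\}$ with $P_{1-q(s+1)}1<0$ on $\Sigma$. By compactness, there is $K$ such that
\[
K\lambda-P_{1-ps}1>0\quad\text{and}\quad K\lambda-P_{1-q(s+1)}1>0\qquad\text{on }M.
\]
Thus Lemma~\ref{lem:basic}(ii) applies to the pairs $(p,s)$ and $(q,s+1)$.

\smallskip
\textbf{Step 1: Existence and a bound for $\|u\|_p$.}
The elliptic operator $A_s$ has a principal eigenfunction: $A_s\phi=\mu\phi$ with $\phi>0$ and $\mu\in\R$. Lemma~\ref{lem:basic}(ii) with $U=\phi$ shows that $\mu<0$. The operator $f\mapsto\phi^{-1}A_s(\phi f)$ has zero order coefficient $\mu$. By the maximum principle and the Fredholm alternative, $A_su=-1$ has a smooth solution, and $u>0$. The same lemma with $U=u$ gives $\int u^p\le C\int u^{p-1}$. Hence $\|u\|_p\le C$.

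\smallskip
\textbf{Step 2: A bound for $\|Tu\|_q$.}
Let $U=(u,\eps Tu)$ with $0<\eps\le1$. We have $A_{s+1}u=-1+Ru$ with $R\in\D_1$, and $A_{s+1}(\eps Tu)=\eps R_1u$. Lemma~\ref{lem:basic}(ii) and \eqref{eqn:errors} give
\[
\E_q(U)\le C\int|U|^{q-2}u\,(1+u+|Lu|)+C\eps\,\E_q(U),
\]
with $C$ independent of $\eps$. Since $q<2$ and $u\le|U|$, we have $|U|^{q-2}\le u^{q-2}$. The integral on the right is therefore at most
\[
\int u^{q-1}+\int u^q+\|u\|_q^{q/2}\,\E_q(U)^{1/2}.
\]
Fix a small $\eps$. Step 1 then yields $\E_q(U)\le C$, and in particular $\|Tu\|_q\le C$.

\smallskip
\textbf{Step 3: A bound for $\|T^2u\|_q$.}
By H\"older's inequality,
\[
\int\big(\delta^{1/2}|TU|\big)^q\le\Big(\int\delta|U|^{q-2}|TU|^2\Big)^{q/2}\Big(\int|U|^q\Big)^{1-q/2}\le\E_q(U).
\]
This proves \eqref{eqn:apriori}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By Theorem~\ref{thm:formula}, it is enough to show that
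\begin{equation}\label{eqn:nu}
\nu_+(\Om)\le\nu_-(\Om)\le\nu_+(\Om)+1.
\end{equation}
Suppose that \eqref{eqn:hyp} holds for some $s\neq0$ and $p>1$. By Theorem~\ref{thm:apriori} and Theorem~\ref{thm:regularization} below, $\delta T^2u_\delta\to0$ uniformly. For small $\delta$, we then have
\[
P_su_\delta=-1-\delta T^2u_\delta<0\qquad\text{on }\Sigma.
\]
Let $\psi$ be a smooth extension of $s^{-1}\log u_\delta$ and put $\rho'=e^\psi\rho$. By \eqref{eqn:dictionary},
\begin{equation}\label{eqn:conclusion}
s\big(\kappa_{\rho'}+s|\om_{\rho'}|^2\big)<0\qquad\text{on null vectors.}
\end{equation}

Now let $\nu>0$ with $\nu+1<\nu_-(\Om)$. Choose $p>1$ with $1+p\nu<\nu_-(\Om)$, and choose $\rho$ so that $\kappa+(1+p\nu)|a|^2<0$ on $\Sigma$. By \eqref{eqn:P1}, $P_t1<0$ on $\Sigma$ for $0<t\le1+p\nu$. Thus \eqref{eqn:hyp} holds with $s=-\nu$, and \eqref{eqn:conclusion} gives $\nu_+(\Om)\ge\nu$. This proves the second inequality in \eqref{eqn:nu}.

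Finally, let $0<\nu<\nu_+(\Om)$, and choose $\rho$ so that $\kappa>\nu|a|^2$ on $\Sigma$. Then $P_{-\nu}1<0$ on $\Sigma$. Thus \eqref{eqn:hyp} holds with $s=\nu$ and $p=1+1/\nu$, and \eqref{eqn:conclusion} gives $\nu_-(\Om)\ge\nu$.
\end{proof}

\section{Proof of Theorem \ref{thm:main2} and Corollary \ref{cor:sharp}}\label{sec:proof2}

Both results come from one construction.

\begin{proposition}\label{prop:example}
Let $n\ge2$, $\nu>0$ and $n-1<s<n-1+\nu$. There is a smooth bounded pseudoconvex domain $\Om\subset\C^n$, whose Levi form has at most one zero eigenvalue at each point, with
\[
\nu_-(\Om)\ge s\quad\text{and}\quad\nu_+(\Om)\le\nu.
\]
If $\nu=1$, then in addition $\bar\Om$ has no Stein neighborhood basis.
\end{proposition}

Fix $\sigma$ with $s<\sigma<n-1+\nu$. For a large integer $m$, put
\[
N=m^2,\qquad J=N^{n-1},\qquad\Lambda=N^\sigma.
\]
In this section, constants denoted by $C$ do not depend on $m$. We will use that, as $m\to\infty$,
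\begin{equation}\label{eqn:sizes}
J\le N^s,\qquad N^s\log J=o(\Lambda),\qquad\Lambda=o(N^\nu J).
\end{equation}

\subsection{The contractions}

For $x=(v,\zeta)\in\C^{n-2}\times\C$, let $r(x)=|v|^2-\Iim\zeta$, and let $\HH=\{r=0\}$. When $n=2$, the variable $v$ is absent and $\HH=\R$. For $b\in\C^{n-2}$ and $t\in\R$, the affine map
\[
\tau_{b,t}(v,\zeta)=\big(v+b,\ \zeta+t+i|b|^2+2i\,v\cdot\bar b\big)
\]
preserves $r$ and has inverse $\tau_{-b,-t}$. Let $t$ run over $\{0,\dots,N-1\}$, and let the real and imaginary parts of the components of $b$ run over $\{0,\dots,m-1\}$. Following $\tau_{b,t}$ by the dilation $(v,\zeta)\mapsto(v/m,\zeta/N)$, we get $J$ affine maps $f_1,\dots,f_J$ with
\[
r\circ f_j=r/N.
\]
On $\HH$ we have $|v|^2\le|\zeta|$, and so $|\zeta(\tau_{b,t}^{\pm1}x)|\le2|\zeta(x)|+4nN$ for these $b$ and $t$. Hence
\begin{equation}\label{eqn:contract}
|\zeta(f_jx)|\le\frac2N|\zeta(x)|+4n,\qquad|\zeta(x)|\le2N|\zeta(f_jx)|+4nN\qquad(x\in\HH).
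\end{equation}
Let $\la x\ra=|\zeta+i|$. On $\HH$ this is a smooth function comparable to $1+|\zeta|$.

\begin{lemma}\label{lem:sum}
For $x\in\HH$,
\[
N^{-s}\la f_jx\ra^{-s}\le C\la x\ra^{-s},\qquad\sum_{j=1}^J\la f_j^{-1}x\ra^{-s}\le C\la x\ra^{-s}.
\]
\end{lemma}

\begin{proof}
The first estimate follows from the second inequality in \eqref{eqn:contract}. If $|\zeta(x)|\ge8n$, the first inequality in \eqref{eqn:contract} gives $|\zeta(f_j^{-1}x)|\ge N|\zeta(x)|/4$. The sum is then at most $CJN^{-s}\la x\ra^{-s}\le C\la x\ra^{-s}$.

If $|\zeta(x)|<8n$, it suffices to bound the sum by a constant. We have $\Iim\zeta(f_j^{-1}x)=|mv-b|^2$, and $\Rre\zeta(f_j^{-1}x)+t$ is independent of $t$. Summing first over $t$, we get the bound $C\sum_b(1+|mv-b|^2)^{1-s}$. This is at most $C$, because $2(s-1)>2(n-2)$.
\end{proof}

\subsection{The flat bundle}

Let $z_1,\dots,z_{2J}$ be equally spaced points on the circle $|z|=1/8$. Put $\varrho=e^{-\Lambda}$ and $\eps_0=1/(20J)$. Consider the smooth connected curve
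\[
Y=\Big\{(z,y)\in\C^2:\ |z|<2,\ y^2=\prod_{k=1}^{2J}\big((z-z_k)^2-\varrho^2\big)\Big\}.
\]
Over the complement of the slits $[z_k-\varrho,z_k+\varrho]$, it consists of two sheets $Y_1$ and $Y_2$. They are joined by the disjoint annuli $V_k=Y\cap\{|z-z_k|<\eps_0\}$. For $1\le j\le J$, call $V_j$ the $j$th \emph{exit} of $Y_1$, and call $V_{J+j}$ the $j$th exit of $Y_2$. An exit of $Y_i$ is an \emph{entrance} of the other sheet, which we denote by $Y_{i'}$.

Let $O_i$ be the union of $Y_i$ and its exits. Then $Y=O_1\cup O_2$, and $O_1\cap O_2$ has one component in each $V_k$. Glue $O_1\times\C^{n-1}$ to $O_2\times\C^{n-1}$, with fiber coordinates $x_1$ and $x_2$, by
\[
x_{i'}=f_j(x_i)\qquad\text{in the $j$th exit of }Y_i.
\]
We obtain a holomorphic affine bundle $\B\to Y$. The equations $r(x_i)=0$ define a connected hypersurface $H\subset\B$. It is foliated by the complex curves on which $x_i$ is locally constant. We call them \emph{leaves}.

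Since $Y$ is an open Riemann surface, $\B$ has a holomorphic section and the associated vector bundle is trivial \cite[\S30]{For81}. Thus $\B\cong Y\times\C^{n-1}$. Let $\mathbf n:Y\to\C^2$ be a holomorphic vector field transverse to $Y$; one exists by the Nullstellensatz. For small $\eps$, the map
\[
Y\times\C\times\C^{n-2}\ni(P,w_1,w')\mapsto(P+\eps w_1\mathbf n(P),\,w')
\]
is biholomorphic near any given compact set. Hence every relatively compact open subset of $\B$ embeds in $\C^n$, and it suffices to construct $\Om$ in $\B$.

A \emph{density of weight $t$} on $H$ is a pair of real functions $u^{(i)}$ on $H|_{O_i}$ such that
\[
u^{(i')}=N^tu^{(i)}\qquad\text{in the exits of }Y_i.
\]
For example, if a defining function of $H$ equals $e^{\phi_i}r(x_i)$ over $O_i$, then the functions $e^{t\phi_i}$ form a density of weight $t$. The transition factors are positive constants. So densities of the same weight can be compared, and it makes sense to call a density subharmonic or superharmonic along the leaves.

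Fix a smooth function $\beta:Y\to(0,1)$ that is strictly subharmonic.

\subsection{A supersolution}

\begin{lemma}\label{lem:super}
Let $m$ be large. For every $0<s'<s$ there is a smooth positive density of weight $s'$ on $H$ that is strictly superharmonic along the leaves.
\end{lemma}

\begin{proof}
Work over $Y_i$, with $x=x_i\in\HH$. Set
\[
c_k(x)=\begin{cases}
\la x\ra^{-s}+N^{-s}\la f_jx\ra^{-s}&\text{if $V_k$ is the $j$th exit of $Y_i$},\\
\la x\ra^{-s}+N^{s}\la f_j^{-1}x\ra^{-s}&\text{if $V_k$ is the $j$th exit of $Y_{i'}$}.
\end{cases}
\]
The expressions for $c_k$ on the two sheets define a single density of weight $s$ over $V_k$, and it is locally constant along the leaves. By Lemma~\ref{lem:sum} and \eqref{eqn:sizes},
\begin{equation}\label{eqn:ck}
\sum_lc_l(x)\le CN^s\la x\ra^{-s}\le CN^sc_k(x)\qquad\text{for every }k.
\end{equation}
Over $Y_i$, define
\[
g_i=\frac3\Lambda\sum_{l=1}^{2J}c_l(x)\log\frac3{|z-z_l|}.
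\]
This is positive, and harmonic along the leaves. On $|z-z_k|=e^{-\Lambda/2}$ we have $g_i\ge\frac32c_k$. On $|z-z_k|=e^{-\Lambda/4}$, \eqref{eqn:ck} and \eqref{eqn:sizes} give
\[
g_i\le\Big(\frac34+\frac{CN^s\log J}\Lambda\Big)c_k\le\frac45c_k.
\]

Let $\vartheta$ be a smooth convex function on $\R$ with $\vartheta(t)=|t|$ for $|t|\ge1/20$. For $A,B>0$ put
\[
\mu(A,B)=\frac{A+B}2\Big(1-\vartheta\Big(\frac{A-B}{A+B}\Big)\Big).
\]
This function is positive, concave and homogeneous of degree one, hence nondecreasing in each variable. It equals $\min\{A,B\}$ near every pair with $A/B\le4/5$ or $A/B\ge3/2$.

Define $u=c_k$ where $|z-z_k|\le e^{-\Lambda/2}$. Over $Y_i$, define $u=\mu(g_i,c_k)$ where $e^{-\Lambda/2}\le|z-z_k|\le e^{-\Lambda/4}$, and $u=g_i$ at the remaining points. Then $u$ is a smooth positive density of weight $s$, superharmonic along the leaves. With $\theta=s'/s$, the density $u^\theta(1-\beta)^{1-\theta}$ has the required properties, because $(A,B)\mapsto A^\theta B^{1-\theta}$ is concave and strictly increasing.
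\end{proof}

\subsection{A subsolution}

\begin{lemma}\label{lem:sub}
Let $m$ be large. There are a continuous, compactly supported density $w\ge0$ of weight $-\nu$ on $H$, not identically zero, and smooth densities $w_i$ of weight $-\nu$ on $H|_{O_i}$, such that:
\begin{enumerate}[(i)]
\item $w_i$ is strictly subharmonic along the leaves, and $w_i\le w$;
\item the sets $\{w=w_i>0\}$, $i=1,2$, cover $\{w>0\}$, and each is relatively compact in the corresponding $H|_{O_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an exit $V_k$ of $Y_i$, define a holomorphic function $\xi_k$ on $O_i$ by
\[
z-z_k=\frac\varrho2\big(\xi_k+\xi_k^{-1}\big),\qquad|\xi_k|>1\text{ on }Y_i.
\]
On $V_k$ it is a coordinate, and $|\xi_k|\ge\varrho$ there. On $O_i\setminus V_k$, the number $\varrho|\xi_k|$ differs from $2|z-z_k|$ by at most $\varrho$.

If $z$ is at distance at least $\eps_0/2$ from all the $z_k$, then the $l$th nearest of them is at distance at least $l/(CJ)$. So $\sum_k\log(3/|z-z_k|)\le C_1J$ for such $z$, with an absolute constant $C_1$. Define on $O_i$
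\[
h_i=\beta+\sum_{\text{exits }V_k}\log\frac1{\varrho|\xi_k|}-\frac1{4C_1}\sum_{\text{entrances }V_k}\log\frac3{|z-z_k|}.
\]
This function is strictly subharmonic. For large $m$ it has the following properties.
\begin{enumerate}[(a)]
\item $h_i\le3\Lambda$ on $O_i$. Indeed, the terms of the first sum are at most $\log(CJ)$, with at most one exception, which is at most $2\Lambda$.
\item $h_i<0$ where $|z|\ge1$, since $\varrho|\xi_k|\ge3/2$ there.
\item If $V_k$ is an entrance, then $h_i\le1+J\log(CJ)-\Lambda/(4C_1)<0$ where $|z-z_k|\le2\varrho$.
\item If $V_k$ is an entrance, then $h_i\ge J/4$ where $\eps_0/2\le|z-z_k|\le\eps_0$. Indeed, $\varrho|\xi_l|\le3/5$ there for every exit $V_l$, and $\log(5/3)>1/2$.
\end{enumerate}

Choose a smooth $\chi\ge0$ on $\HH$ with $\chi=0$ for $|\zeta|\le8n$ and $\chi>3\Lambda$ for $|\zeta|\ge16n$. Let $w_i$ be the density of weight $-\nu$ that equals $h_i-\chi(x_i)$ in the $i$th chart. Let $w=\max\{0,w_1,w_2\}$, where $w_i$ is counted only over $O_i$.

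By (a) and (b), $w_i\ge0$ forces $|z|<1$ and $|\zeta(x_i)|<16n$. It remains to check that $w_i$ does not contribute to the maximum near the boundary of $O_i$ in $Y$. This boundary has two parts. The first lies over the slits of the entrances, and $w_i<0$ near it by (c).

The second consists of the circles $|z-z_k|=\eps_0$ on $Y_{i'}$, where $V_k$ is an exit of $Y_i$. Suppose that $w_i\ge0$ at a point near such a circle. By \eqref{eqn:contract}, $|\zeta(x_{i'})|\le8n$, so $\chi(x_{i'})=0$. In the $i$th chart, (d) and \eqref{eqn:sizes} then give
\[
w_{i'}=N^\nu h_{i'}\ge N^\nu J/4>3\Lambda\ge w_i.
\]
Hence $w$ is continuous and (ii) holds. By (d), $w$ is not identically zero.
\end{proof}

\subsection{The domains}

\begin{proof}[Proof of Proposition~\ref{prop:example}]
Fix $m$ so large that Lemmas~\ref{lem:super} and~\ref{lem:sub} hold.

\smallskip
\textbf{Step 1: Construction of $\Om$.}
A partition of unity on $Y$ gives a defining function $\rho_0$ of $H$ that equals $e^{\psi_i}r(x_i)$ over $O_i$. The functions $\psi_i$ differ by local constants, and we drop the index. Let $\Psi$ be a smooth strictly plurisubharmonic exhaustion of $\B$ that is negative on a connected compact subset of $H$ containing $\supp w$.

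Where $\Psi>0$, the function $F=e^{-\psi-1/\Psi}$ satisfies
\[
F^{-1}\Lev_F(Z,Z)\ge\Psi^{-2}\Lev_\Psi(Z,Z)+\big(\tfrac12\Psi^{-4}-2\Psi^{-3}\big)|Z\Psi|^2-\Lev_\psi(Z,Z)-|Z\psi|^2.
\]
Thus $F$ is strictly plurisubharmonic on $\{0<\Psi\le t_0\}$ for some $t_0>0$. Put $\rho=\rho_0$ where $\Psi\le0$, and $\rho=\rho_0+Ae^{-1/\Psi}$ where $\Psi>0$. Here $A$ is a regular value of $-\rho_0e^{1/\Psi}$ on $\{\Psi>0\}$, chosen so large that $\rho>0$ on $\{\Psi=t_0\}$.

The set $\{\rho<0,\ \Psi<t_0\}$ is relatively compact and has smooth boundary. Let $\Om$ be the component whose boundary contains $\supp w$. The local defining function $e^{-\psi}\rho$ is strictly plurisubharmonic at boundary points with $\Psi>0$. At all other boundary points it agrees with $r$ to infinite order. So $\Om$ is pseudoconvex, and its null vectors are the tangent vectors to the leaves at points of $b\Om\cap\{\Psi\le0\}$.

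\smallskip
\textbf{Step 2: The bounds for $\nu_\pm(\Om)$.}
Taking $W$ to be a constant multiple of $\p/\p\zeta$ shows that $\om_r=0$ and $\kappa_r=0$. Write a defining function of $\Om$ locally as $\rho'=e^{\phi}e^{-\psi}\rho$. By \eqref{eqn:change}, for a null vector $Z$ and $t\in\R$,
\begin{equation}\label{eqn:leaf}
\Lev_{e^{t\phi}}(Z,Z)=te^{t\phi}\big(\kappa_{\rho'}(Z)+t|\om_{\rho'}(Z)|^2\big).
\end{equation}
Every smooth positive density of weight $s'$ has the form $e^{s'\phi}$ on $H$ for some $\rho'$. So Lemma~\ref{lem:super} gives $\nu_-(\Om)\ge s$.

Suppose that $\nu_+(\Om)>\nu$. By \eqref{eqn:leaf}, there is a positive density $u$ of weight $-\nu$ near $\supp w$ that is strictly superharmonic along the leaves. The function $w/u$ attains a maximum $c>0$ at a point where $w=w_i$ for some $i$. Then $w_i-cu$ has a local maximum there, although it is strictly subharmonic along the leaf. This contradiction shows that $\nu_+(\Om)\le\nu$.

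\smallskip
\textbf{Step 3: The case $\nu=1$.}
The projection $(v,\zeta)\mapsto(v,\zeta+ir)$ onto $\HH$ commutes with every $f_j$, so it defines a map $\pi:\B\to H$. The functions $r(x_i)$ transform like a density of weight $-1$. Hence, for $t\ge0$, the compact sets
\[
B_t=\{x\in\B:\ \pi(x)\in\supp w,\ 0\le r(x)\le t\,w(\pi(x))\}
\]
are well defined. They increase continuously with $t$. We have $B_0\subset b\Om$, and $B_t\not\subset\bar\Om$ for $t>0$.

Consider $\varphi=r-t\,w_i\circ\pi$ at a point $x$ with $\varphi(x)=0$ and $w(\pi(x))=w_i(\pi(x))>0$. Let $\tau$ be a local coordinate on $Y$. For small $t$ there is a vector $Z=\p_\tau+\gamma\p_\zeta$ with $Z\varphi=0$ and $\gamma=O(t)$. Since $\Lev_r(Z,Z)=0$,
\[
\Lev_\varphi(Z,Z)=-t\big(\p_\tau\p_{\bar\tau}w_i+O(t)\big).
\]
By the relative compactness in Lemma~\ref{lem:sub}(ii), there is $t_1>0$ such that $d\varphi\ne0$ and $\Lev_\varphi(Z,Z)<0$ at all such points whenever $0<t\le t_1$.

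Let $G\supset\bar\Om$ be a pseudoconvex open set. We claim that $B_{t_1}\subset G$. Otherwise there is a least $t\in(0,t_1]$ with $B_t\not\subset G$. A point $x\in B_t\setminus G$ lies in no earlier $B_{t'}$, so $r(x)=tw(\pi(x))>0$. Choose $i$ with $w=w_i$ at $\pi(x)$. Near $x$, the set $\{\varphi<0\}$ lies in $\bigcup_{t'<t}B_{t'}\subset G$, and its Levi form at $x$ has a negative eigenvalue. The continuity principle gives $x\in G$, a contradiction.

Thus every pseudoconvex neighborhood of $\bar\Om$ contains $B_{t_1}$, and $\bar\Om$ has no Stein neighborhood basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Choose $n-1<s<n$ with $s/(1+s)>\eta$. Apply Proposition~\ref{prop:example} with $\nu=1$, and then Theorem~\ref{thm:formula}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Let $n=2$ and $\nu=(2\eta-1)/(1-\eta)>1$. By \eqref{eqn:nu}, the domain of Proposition~\ref{prop:example} satisfies
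\[
s\le\nu_-(\Om)\le\nu_+(\Om)+1\le\nu+1.
\]
Let $s\to\nu+1$ and apply Theorem~\ref{thm:formula}.
\end{proof}

\section{Elliptic Regularization}\label{sec:regularization}

We return to the setting of Section~\ref{sec:derivatives}. The solutions $u_\delta$ need not converge smoothly as $\delta\to0$. For our purposes it is enough that the regularizing term tends to zero uniformly, and we prove this by Moser iteration.

\begin{theorem}\label{thm:regularization}
Fix $s\in\R$, $K\ge0$ and $q>1$. Suppose that, for all small $\delta$, the function $u=u_\delta$ is a positive smooth solution of $A_su=-1$ satisfying \eqref{eqn:apriori}. Then $\|\delta T^2u_\delta\|_\infty\to0$ as $\delta\to0$.
\end{theorem}

\begin{proof}
\textbf{Step 1: An energy inequality.}
Let $U=(u,\,Tu,\,\delta^{1/2}T^2u)$. We claim that, for every $p>1$,
\begin{equation}\label{eqn:energy}
\E_p(U)\le C_p\big(1+\|U\|_p^p\big).
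\end{equation}
For $0<\eps\le1$, let $V=(V_0,V_1,V_2)=(u,\,\eps Tu,\,\eps^2\delta^{1/2}T^2u)$. By Lemma~\ref{lem:commutator}, there are $R,R'\in\D_1$ with
\begin{align*}
A_sV_0&=-1,\\
A_sV_1&=RV_1+\eps R_1V_0,\\
A_sV_2&=R'V_2+\eps^2\delta^{1/2}R_2V_0+\eps\delta^{1/2}R_3V_1.
\end{align*}
Lemma~\ref{lem:basic}(i) and \eqref{eqn:errors} give
\[
\E_p(V)\le C_p\big(1+\|V\|_p^p+\|V\|_p^{p/2}\E_p(V)^{1/2}+\eps\,\E_p(V)\big),
\]
with $C_p$ independent of $\eps$. For a small $\eps$, depending only on $p$, this is \eqref{eqn:energy} for $V$. Since $U$ and $V$ differ by a constant invertible matrix, \eqref{eqn:energy} holds for $U$.

\smallskip
\textbf{Step 2: Iteration.}
Apply Lemma~\ref{lem:Sobolev} to $G=|U|^{p/2}$. We get $\|U\|_{3p}^{3p/2}\le C_p\delta^{-1/2}\E_p(U)^{3/2}$, and hence
\[
\|U\|_{3p}\le C_p\,\delta^{-1/(3p)}\big(1+\|U\|_p\big).
\]
Start from $\|U\|_q\le C$ and iterate finitely many times. Since $\sum_{l\ge0}1/(3^{l+1}q)=1/(2q)$, we obtain $\|U\|_p\le C_p\delta^{-1/(2q)}$ for every $p<\infty$. Therefore $g=\delta T^2u$ satisfies
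\begin{equation}\label{eqn:Lp}
\|g\|_p\le C_p\,\delta^{\theta},\qquad\theta=\frac12-\frac1{2q}>0.
\end{equation}

\smallskip
\textbf{Step 3: The uniform bound.}
The coefficients of $A_s$ are bounded in every $C^l$ norm, and its ellipticity constant is at least $c\delta$. The usual energy estimate for the differentiated equation gives
\[
\|u\|_{H^{l+1}}\le C_l\,\delta^{-1}\big(1+\|u\|_{H^l}\big),\qquad l\ge0.
\]
With Step 2 and the Sobolev embedding, this shows that $\|g\|_{C^1}\le C\delta^{-k}$ for some $k$. Averaging over balls of radius $\delta^{k+1}$ in the three-dimensional manifold $M$ and using \eqref{eqn:Lp}, we find
\[
\|g\|_\infty\le C\delta^{k+1}\|g\|_{C^1}+C\delta^{-3(k+1)/p}\|g\|_p\le C\delta+C_p\,\delta^{\theta-3(k+1)/p}.
\]
Taking $p>3(k+1)/\theta$ completes the proof.
\end{proof}

\end{document}
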